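\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\on}{\{\pm1\}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\MS}{\mbox{1-MSTAT}}
\newcommand{\VS}{\mbox{VSTAT}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{On the Sample Complexity of Statistical Algorithms\\ for Planted Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an algorithm must detect a planted assignment in a random $k$-SAT formula, but sees each clause only through an adaptively chosen function with $L$ values. For a planting of complexity $r$, Feldman, Perkins and Vempala proved that $\Omega((n/\log n)^r/L)$ clauses are needed. They also gave an algorithm that uses $O(n^{r/2}\log^2 n)$ clauses when $L=n^{\lceil r/2\rceil}$.

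We show that for all $r\ge2$ and all $L\le n^{(r+1)/2}$ the optimal number of clauses is $n^{r+o(1)}/G$, where $G=\min\{L,(Ln^{\lfloor r/2\rfloor})^{1/2},n^{r/2}\}$. Our lower bounds exceed the earlier one by a polynomial factor as soon as $L$ is polynomially larger than $n^{\lfloor r/2\rfloor}$. In two ranges of $L$ we find the answer up to a constant factor. In particular, it is $\Theta(n^r)$ for Boolean queries, and it is $\Theta(n^{r/2}\log n)$ when $r$ is even and $L=n^{r/2}$, so the logarithmic cost of power iteration cannot be avoided there. The lower bounds are proved by following the moment matrices of the posterior distribution of the assignment. All the results also hold for Goldreich's planted $k$-CSP.
\end{abstract}

\section{Introduction}

In planted satisfiability an assignment $\sigma\in\on^n$ is hidden, and each clause is drawn with a probability that depends on the values of its literals under $\sigma$. A linear number of clauses suffices to detect the planting by exhaustive search. The known general-purpose efficient algorithms need about $n^{r/2}$ clauses, where $r$, the \emph{distribution complexity}, is the smallest number of literals of a clause whose values are not jointly uniform.

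Feldman, Perkins and Vempala \cite{FPV} gave evidence for this gap through lower bounds for statistical algorithms \cite{Kearns,FGRVX}. One of their oracles, $\MS(L)$, draws a fresh clause and reveals the value on it of a function with $L$ possible values. The function may depend on all earlier answers, and computation is free. Let $m^*(L)$ be the number of calls needed to distinguish a planted distribution from the uniform one. Theorems 3.1 and 3.2 of \cite{FPV} give
\begin{equation}\label{eq:old}
m^*(L)=\Omega\Big(\frac{n^r}{L\log^r n}\Big)
\qquad\text{and}\qquad
m^*(n^{\lceil r/2\rceil})=O(n^{r/2}\log^2n).
\end{equation}
At $L=n^{\lceil r/2\rceil}$ these bounds differ by a factor $\log^{r+2}n$ for even $r$, and by more than $\sqrt n$ for odd $r$. The odd case includes the hardest plantings for $3$-SAT. The same paper proves that $\Omega(q)$ queries to $\VS(n^r/\log^r q)$ are needed. The parameter of that bound is already of the right order (Remark~\ref{rem:vstat}), so we concentrate on $m^*(L)$.

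\subsection{Summary of results}

Put
\[
G=G(L)=\min\Big\{L,\ \sqrt{L\,n^{\lfloor r/2\rfloor}},\ n^{r/2}\Big\}.
\]

\begin{thm}\label{thm:main}
Fix a clause distribution of complexity $r\ge2$ and a constant $\eps>0$.
\begin{enumerate}
\item[(a)] For every $L\ge2$ we have $m^*(L)=\Omega(n^r/L)$. If $L=O(1)$ or $L\le n^{\lfloor r/3\rfloor}$, then
\[ m^*(L)=\Theta(n^r/L). \]
\item[(b)] If $r\ne3$ and $n^{\lfloor (r-1)/2\rfloor+\eps}\le L\le n^{(r+1)/2-\eps}$, then
\[ m^*(L)=\Theta\big(n^r\log n\,/\,G\big). \]
\item[(c)] For all $2\le L\le n^{(r+1)/2}$,
\[ n^{r-o(1)}/G\ \le\ m^*(L)\ \le\ O\big(n^r\log L\,/\,G\big). \]
\item[(d)] For $n^{(r+1)/2}\le L\le n^r$,
\[ n^{r-o(1)}/L^{r/(r+1)}\ \le\ m^*(L)\ \le\ O\big(n^r/L^{(r-1)/r}\big). \]
\end{enumerate}
The same bounds hold for Goldreich's planted $k$-CSP.
\end{thm}

Part (c) determines the exponent of $m^*(L)$ for every $L$ up to the value used by the algorithm of \cite{FPV}, and beyond it when $r$ is even. Parts (b)--(d) show that the trade-off $m\cdot L\approx n^r$ suggested by \eqref{eq:old} is not the true one. Here are some special cases.
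\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
$r$ & $L$ & lower bound of \cite{FPV} & value of $m^*(L)$\\
\hline
any & $2$ & $n^r/\log^r n$ & $\Theta(n^r)$\\
even & $n^{r/2}$ & $n^{r/2}/\log^r n$ & $\Theta(n^{r/2}\log n)$\\
even & $n^{r/2+0.49}$ & $n^{r/2-0.49}/\log^r n$ & $\Theta(n^{r/2}\log n)$\\
odd, $r\ge5$ & $n^{r/2}$ & $n^{r/2}/\log^r n$ & $\Theta(n^{r/2+1/4}\log n)$\\
$3$ & $n^{3/2}$ & $n^{3/2}/\log^3 n$ & $n^{7/4+o(1)}$\\
odd & $n^{(r+1)/2}$ & $n^{(r-1)/2}/\log^r n$ & $n^{r/2+o(1)}$\\
\hline
\end{tabular}
\end{center}
Thus the ceiling in \eqref{eq:old} is necessary: an algorithm that uses $n^{r/2+o(1)}$ clauses needs $L\ge n^{\lceil r/2\rceil-o(1)}$. For $r=2,4,6$, parts (a) and (b) give $m^*(n^\lambda)$ up to a constant factor for every fixed $0<\lambda<(r+1)/2$. We do not determine $m^*(L)$ up to constants in all cases, and the exponents in (d) do not match. Section~\ref{sec:open} lists the remaining gaps.

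\subsection{Overview of the technique}

The lower bound in \eqref{eq:old} is proved by simulating the oracle with $\VS$ and bounding a statistical dimension. We work instead with the likelihood ratio $F(\sigma)$ of the answers received so far. The quantity we track is
\[
\gamma_d=\max\big\{\E_\sigma[F(\sigma)z(\sigma)^2]\ :\ \deg z\le d,\ \E_\sigma [z(\sigma)^2]=1\big\},
\]
the top eigenvalue of the degree-$d$ moment matrix of $F$. It measures how far the algorithm has progressed in guessing $\sigma^{\otimes d}$ up to sign.

A query multiplies $F$ by a polynomial whose lowest nonconstant terms have degree $r$. We classify these terms by the number $j$ of variables they share with the monomial that indexes a row of the moment matrix. Their effect over $m$ queries can be bounded in two ways. The first bound is linear: they add about $m\min(L,n^j)n^{-r}\gamma_{d+r-2j}$ to $\gamma_d$. The geometric mean of the coefficients for $j=\lfloor r/2\rfloor$ and $j=\lceil r/2\rceil$ is $mG/n^r$, which is the origin of $G$. Solutions of a linear system grow only exponentially, which is the origin of the factor $\log n$.

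This system is not closed, since degree $d$ depends on higher degrees. The second bound closes it. If we stop updating $F(\sigma)$ once about $I$ bits have been revealed about $\sigma$, then the same terms add at most about $I\gamma_{d-j}$. We prove the two bounds together using one potential, a Schatten norm in which each assignment is discounted by the information already revealed about it.

\subsection{Other related work}

\paragraph{Statistical lower bounds.} The oracle goes back to Ben-David and Dichterman \cite{BD}. To our knowledge \eqref{eq:old} is the best lower bound previously known for this problem. Ahmadi et al.\ \cite{ABGHO} recently extended it, with the same parameters, to plantings with several solutions. Acharya et al.\ \cite{ACLST} determined the complexity of uniformity testing with this oracle. Their hard instances correspond to $r=1$, and the matrices $P_\ell$ below are versions of their channel information matrix. Dudeja and Hsu \cite{DH} proved communication lower bounds for tensor PCA. For algorithms that see whole clauses, trade-offs between clauses and time are studied in \cite{BHLM,SH}.

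\paragraph{Power iteration.} Simchowitz, El Alaoui and Recht \cite{SER} showed that PCA needs logarithmically many matrix--vector products, by proving that information about the spike grows at most geometrically. Kacham and Woodruff \cite{KW} proved a related bound on the number of rounds of linear measurements. Part (b) is a result of this kind, with no restriction on the form of the queries or on the number of rounds. Our algorithms adapt the subsampled power iteration of \cite{FPV,FPV2} and the tensor power method \cite{MR}.

\paragraph{Methods.} Kapralov and Krachun \cite{KK} tracked the Fourier weight of a posterior level by level. Traces of powers of a posterior covariance matrix are the usual potentials in stochastic localization \cite{Eldan,LV}. We borrow both ideas, and like \cite{FPV} we use hypercontractivity.

\section{Definitions}

\subsection{Planted satisfiability}

We use the models of \cite{FPV}. A clause is an ordered $k$-tuple of literals on distinct variables. Given a distribution $Q$ on $\on^k$, the distribution $Q_\sigma$ picks a clause with probability proportional to $Q$ evaluated at the values of its literals under $\sigma$. In Goldreich's $k$-CSP \cite{Gold} with predicate $P:\on^k\to[-1,1]$, a sample is a uniform $k$-tuple of distinct variables together with a $\pm1$ label whose mean is $P$ evaluated at their values. In both models the \emph{null} distribution is uniform.

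Write $\chi_A(\sigma)=\prod_{i\in A}\sigma_i$. Expanding $Q$ or $P$ in the Fourier basis shows that the density of a planted sample $x$ with respect to the null distribution is
\begin{equation}\label{eq:density}
1+\sum_{T\subseteq[k],\ |T|\ge r}c_T\,\beta_T(x)\,\chi_{A_T(x)}(\sigma),\qquad |c_T|\le1 .
\end{equation}
Here $A_T(x)$ is the set of variables in the positions $T$. For satisfiability, $c_T=2^k\hat Q(T)$ and $\beta_T(x)$ is the product of the signs of the literals in these positions. For Goldreich's problem, $c_T=\hat P(T)$ and $\beta_T(x)$ is the label. The \emph{complexity} $r$ is the smallest size of a set $T$ that occurs in the sum with $c_T\ne0$. We assume $r\ge2$ and treat both models through \eqref{eq:density}.

\subsection{Statistical algorithms}

On a query $h$ from samples to a set of size $L$, the oracle $\MS(L)$ returns $h(x)$ for a fresh sample $x$. In the decision problem the samples are null with probability $1/2$, and otherwise they are planted with a uniform $\sigma$. We let $m^*(L)$ be the least $m$ for which some randomized algorithm making at most $m$ calls is correct with probability at least $2/3$.

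In lower bounds we may fix the coins of the algorithm and assume that it makes exactly $m$ calls. Let $\TV$ be the total variation distance between the laws of the answers $(Y_1,\dots,Y_m)$ in the two cases. The success probability is at most $(1+\TV)/2$.

\subsection{Notation}

Throughout, $k$ and the planting are fixed, $n$ is large, and
\[
a=\lfloor r/2\rfloor,\qquad a'=\lfloor (r-1)/2\rfloor=r-a-1,\qquad B=2^k .
\]
The index $\ell$ always ranges over $r,\dots,k$. We write $X\lesssim Y$ for $X=O(Y)$. Implied constants, and constants called $C$, may depend on the planting, on $\eps$, and on fixed degrees and exponents. They do not depend on $n$, $L$, $m$, the algorithm, or the budget $I$ introduced below.

For $f:\on^n\to\mathbb R$, let $\av f$ be its average, $\|f\|_2^2=\av{f^2}$, $\hat f(S)=\av{f\chi_S}$ and
\[
f^{\le d}=\sum_{|S|\le d}\hat f(S)\chi_S,\qquad \partial_Jf=\sum_{S\supseteq J}\hat f(S)\chi_{S\setminus J}.
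\]
For matrices, $\|\cdot\|_q$ is the Schatten norm and $\|\cdot\|_\infty$ the operator norm. Let $v_d$ be the column vector $(\chi_S)_{|S|\le d}$, which has $O(n^d)$ entries. The \emph{moment matrix} of $f$ and its norm are
\[
M_d(f)=\av{f\,v_dv_d^{\mathsf T}},\qquad \gamma_d(f)=\|M_d(f)\|_\infty .
\]
If $0\le f\le f'$, then $0\preceq M_d(f)\preceq M_d(f')$. For $f\ge0$ and any function $\phi$,
\begin{equation}\label{eq:bessel}
\|(f\phi)^{\le d}\|_2^2=\max_{\deg z\le d,\ \|z\|_2=1}\av{f\phi z}^2\le\gamma_d(f)\av{f\phi^2},
\end{equation}
by the Cauchy--Schwarz inequality.

\section{Results}

\subsection{Lower bounds}

\begin{thm}\label{thm:basic}
There is $c>0$ such that $\TV<1/3$ whenever $mL\le cn^r$.
\end{thm}

The other lower bounds come from the following criterion. Put
\[ u_j=m\min(L,n^j)/n^r. \]

\begin{thm}\label{thm:criterion}
For every $\eps\in(0,1)$ there is $c>0$ such that the following holds with $\tau=c\log n$. Suppose that $L\ge n^{a'}$ and that some $\theta\in[1,n^{1-\eps}]$ satisfies:
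\begin{enumerate}
\item[(H1)] $mL/n^r\le\tau\theta$;
\item[(H2)] $u_a\theta^{r-2a}\le\tau$, and $u_j\theta^{r-2j}\le n^{-\eps}$ for $0\le j<a$;
\item[(H3)] $u_a\theta^{1/2}\le n^{-\eps}$ if $r$ is odd, and $u_1\theta\le n^{-\eps}$ if $r=3$.
\end{enumerate}
Then $\TV=o(1)$.
\end{thm}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Theorem~\ref{thm:basic} gives (a). It also gives (c) for $L\le n^a$, where $G=L$.

Let $n^a\le L\le n^{(r+1)/2}$ and $\theta=L/G$. Then $1\le\theta\le\sqrt n$ and $G=n^a\theta^{r-2a}$, so
\begin{equation}\label{eq:ratio}
\frac{mL}{n^r}=\frac{mG}{n^r}\,\theta,\qquad
u_j\theta^{r-2j}=\frac{mG}{n^r}\Big(\frac{\theta^2}{n}\Big)^{a-j}\quad(j\le a).
\end{equation}
Hence (H1)--(H3) hold if $m\le n^{r-\eps}/G$. Since $\eps$ is arbitrary, (c) follows.

For (b), apply Theorem~\ref{thm:criterion} with $\eps/5$ in place of $\eps$, with $\theta=L/G$, and with $m\le\tau n^r/G$. If $L\ge n^a$, then $\theta^2\le n^{1-\eps}$, and \eqref{eq:ratio} gives (H1) and (H2). For odd $r$ we also have $\theta\ge n^{\eps/2}$, so $u_a\theta^{1/2}\le\tau n^{-\eps/4}$. This gives (H3) because $r\ne3$. If $L<n^a$, then $r$ is even, $\theta=1$, $u_a\le\tau$, and $u_j\le\tau n^{-\eps}$ for $j<a$.

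For (d), take $\theta=L^{1/(r+1)}\in[\sqrt n,n^{r/(r+1)}]$ and $m\le n^{r-\eps}/\theta^r$, for any $\eps<1/(r+1)$. Then $mL/n^r\le\theta$, and $u_j\theta^{r-2j}\le n^{-\eps}(n/\theta^2)^j\le n^{-\eps}$ for all $j\le a$.
\end{proof}

\subsection{Algorithms}

The upper bounds in Theorem~\ref{thm:main} are contained in the next theorem.

\begin{thm}\label{thm:alg}
The decision problem can be solved with each of the following numbers of calls to $\MS(L)$:
\begin{enumerate}
\item $O(n^r\log L/G)$, for every $L\ge2$;
\item $O(n^r/L)$, for $2\le L\le n^{\lfloor r/3\rfloor}$;
\item $O(n^r/L^{(r-1)/r})$, for $3\le L\le n^r$.
\end{enumerate}
\end{thm}

\subsection{An application to refutation}

Feige's hypothesis \cite{Feige} concerns the refutation of random formulas. In the distributional version of \cite{FPV}, an algorithm must answer SAT on every distribution supported on simultaneously satisfiable clauses, and UNSAT with probability at least $2/3$ on the uniform distribution.

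\begin{cor}
The lower bounds of Theorem~\ref{thm:main}, with $r=k$, hold for distributional $k$-SAT refutation. For $3$-SAT and $n\le L\le n^2$, refutation needs $n^{5/2-o(1)}/\sqrt L$ calls to $\MS(L)$.
\end{cor}
\begin{proof}
Let $Q$ be uniform on the patterns with an odd number of true literals. It has complexity $k$, and $\sigma$ satisfies every clause in the support of $Q_\sigma$. So a refutation algorithm solves the decision problem for $Q$.
\end{proof}

\section{Moment Matrices and a Single Query}

Fix a query $h$. Let $p_y$ be the null probability of the answer $y$, and discard the answers with $p_y=0$. Write the planted probability of $y$ as $p_y(1+g_y(\sigma))$. By \eqref{eq:density},
\[
-1\le g_y\le B,\qquad \sum_yp_yg_y=0,\qquad g_y=\sum_{\ell=r}^k g_{y,\ell},
\]
where $g_{y,\ell}$ is homogeneous of degree $\ell$. Let $P_\ell$ be the positive semidefinite matrix with entries $\sum_yp_y\hat g_y(A)\hat g_y(A')$, for $|A|=|A'|=\ell$.

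\begin{lem}\label{lem:P}
We have $\|P_\ell\|_\infty\lesssim n^{-\ell}$, $\tr P_\ell\lesssim Ln^{-\ell}$ and $\|P_\ell\|_2^2\lesssim Ln^{-2\ell}$.
\end{lem}
\begin{proof}
Let $z$ be a vector indexed by $\ell$-sets and let $x$ be a null sample. By \eqref{eq:density},
\[
\sum_{|A|=\ell}\hat g_y(A)z_A=\E\Big[\sum_{|T|=\ell}c_T\beta_T(x)z_{A_T(x)}\ \Big|\ h(x)=y\Big].
\]
Each $A_T(x)$ is a uniform $\ell$-set, so Jensen's inequality gives $z^{\mathsf T}P_\ell z\lesssim n^{-\ell}\sum_A z_A^2$. The other two bounds follow because $P_\ell$ has rank at most $L$.
\end{proof}

We measure the information that the query reveals about $\sigma$ by the nonnegative functions
\[
\rho_{\ell,j}=\sum_{|J|=j}\sum_yp_y(\partial_Jg_{y,\ell})^2,\qquad
\rho^{\ge b}=\sum_\ell\sum_{j=b}^{\ell}\rho_{\ell,j},\qquad \rho=\rho^{\ge0}.
\]
Note that $\sum_yp_yg_y^2\lesssim\rho$ pointwise, and that
\begin{equation}\label{eq:trace}
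\av{\rho_{\ell,j}}=\binom{\ell}{j}\tr P_\ell\lesssim Ln^{-\ell}.
\end{equation}

\begin{lem}\label{lem:rate}
For $f\ge0$ and $0\le b\le r$,
\begin{align}
\av{f\rho^{\ge b}}&\lesssim L\sum_\ell n^{-\ell}\gamma_{\ell-b}(f),\label{eq:rate1}\\
\av{f\rho}&\lesssim Ln^{-r}\gamma_a(f)+\sum_{d=a+1}^k\big(Ln^{-r-d}\big)^{1/2}\|f^{\le2d}\|_2.\label{eq:rate2}
\end{align}
\end{lem}
\begin{proof}
The function $\rho_{\ell,j}$ is a sum of squares of polynomials of degree $\ell-j$. So \eqref{eq:trace} gives $\av{f\rho_{\ell,j}}\lesssim Ln^{-\ell}\gamma_{\ell-j}(f)$, which proves \eqref{eq:rate1}.

For \eqref{eq:rate2}, fix $\ell$ and put $t_i=\sum_{|A\cap A'|=i}P_\ell(A,A')\hat f(A\triangle A')$. Expanding the squares gives
\[
\av{f\rho_{\ell,j}}=\sum_{i\ge j}\binom ij t_i ,
\]
so it suffices to bound each $|t_i|$. This system is triangular with unit diagonal. Hence $t_i$ is a combination, with bounded coefficients, of the $\av{f\rho_{\ell,j}}$ with $j\ge i$. For $i\ge\ell-a$ we obtain $|t_i|\lesssim Ln^{-\ell}\gamma_a(f)$.

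Now let $i=\ell-d$ with $d>a$. A set of size $2d$ equals $A\triangle A'$ for $O(n^i)$ pairs $(A,A')$. By Cauchy--Schwarz and Lemma~\ref{lem:P},
\[
|t_i|\lesssim\|P_\ell\|_2\,n^{i/2}\|f^{\le2d}\|_2\lesssim(Ln^{-\ell-d})^{1/2}\|f^{\le2d}\|_2 .\qedhere
\]
\end{proof}

The next lemma contains the two bounds described in the overview. Overlaps $j<b$ are bounded linearly, and overlaps $j\ge b$ are charged to $\rho$.

\begin{lem}\label{lem:qv}
Fix $d\ge0$ and $1\le b\le r+1$. For $f\ge0$ and any function $z$,
\[
\sum_yp_y\|(fzg_y)^{\le d}\|_2^2\lesssim
\sum_\ell\sum_{\substack{0\le j<b\\ j\le d}}\frac{\min(L,n^j)}{n^\ell}\,\|(fz)^{\le d+\ell-2j}\|_2^2
+\gamma_{d-b}(f)\av{f\rho^{\ge b}z^2},
\]
where the last term is omitted if $d<b$.
\end{lem}
\begin{proof}
It is enough to treat each $g_{y,\ell}$ separately. Put $\phi=fz$ and $e_i=(-1)^{i-b}\binom{i-1}{b-1}$. By inclusion--exclusion, $\mathbf 1\{|X|\ge b\}=\sum_{J\subseteq X,\,|J|\ge b}e_{|J|}$ for every finite set $X$. Taking $X=A\cap S$, we get for $|S|\le d$
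\begin{equation}\label{eq:split}
\av{\phi g_{y,\ell}\chi_S}=
\sum_{j<b}\ \sum_{\substack{|A|=\ell\\|A\cap S|=j}}\hat g_y(A)\hat\phi(A\triangle S)
+\sum_{\substack{J\subseteq S\\|J|\ge b}}e_{|J|}\av{\phi\,\partial_Jg_{y,\ell}\,\chi_{S\setminus J}} .
\end{equation}
We square each part and sum over $S$ and $y$ with weights $p_y$.

Consider the part indexed by $j$. It is empty unless $j\le d$, and it involves only sets $A\triangle S$ of size at most $d'=d+\ell-2j$. Once $J=A\cap S$ is given, each such set arises from $O(1)$ pairs $(A,S)$. There are at most $n^j$ choices of $J$, so this part contributes $O(\|P_\ell\|_\infty n^j\|\phi^{\le d'}\|_2^2)$. Alternatively, split it according to the $O(1)$ choices of $J\subseteq S$, and use
\[
\Big(\sum_{A\cap S=J}\hat g_{y,\ell}(A)\hat\phi(A\triangle S)\Big)^2\le\|\partial_Jg_{y,\ell}\|_2^2\sum_{|A|=\ell,\ A\cap S=J}\hat\phi(A\triangle S)^2 .
\]
Summing first over $S$ and then over $J$ and $y$ gives $O(\av{\rho_{\ell,j}}\|\phi^{\le d'}\|_2^2)$. By Lemma~\ref{lem:P} and \eqref{eq:trace}, the smaller of the two bounds is the one claimed.

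By \eqref{eq:bessel}, the last sum in \eqref{eq:split} contributes at most a constant times
\[
\sum_yp_y\sum_{|J|\ge b}\|(fz\,\partial_Jg_{y,\ell})^{\le d-b}\|_2^2\le\gamma_{d-b}(f)\av{f\rho^{\ge b}z^2}.\qedhere
\]
\end{proof}

A single answer can change a moment matrix by a constant factor. We therefore need a second-order bound that holds for increments of this size.

\begin{lem}\label{lem:taylor}
Fix an integer $q\ge2$. If $M\succeq0$ and $\Delta$ is symmetric with $-BM\preceq\Delta\preceq BM$, then
\[
\tr(M+\Delta)^q\le\tr M^q+q\tr(M^{q-1}\Delta)+(2B)^q\tr(M^{q-2}\Delta^2).
\]
\end{lem}
\begin{proof}
Restricting to the range of $M$, we may assume that $M$ is diagonal with positive entries $\lambda_s$. Then $\Delta=M^{1/2}XM^{1/2}$ with $X$ symmetric and $\|X\|_\infty\le B$. Put
\[ V=\tr(M^{q-2}\Delta^2)=\sum_{s,t}\lambda_s^{q-1}\lambda_tX_{st}^2 . \]
We claim that if $x,y\ge1/2$ and $p=q/(x+y)\ge2$, then
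\begin{equation}\label{eq:interp}
\|M^xXM^y\|_p\le B^{1-2/p}V^{1/p}.
\end{equation}
The three lines theorem for Schatten norms \cite[Ch.~2]{Simon} states that a bounded analytic matrix function $\Psi$ on the strip $0\le\operatorname{Re}\zeta\le1$ satisfies
\[
\|\Psi(2/p)\|_p\le\sup_{\operatorname{Re}\zeta=0}\|\Psi(\zeta)\|_\infty^{1-2/p}\ \sup_{\operatorname{Re}\zeta=1}\|\Psi(\zeta)\|_2^{2/p}.
\]
Take $\Psi(\zeta)=M^{\zeta xp/2}XM^{\zeta yp/2}$. On the first line $\|\Psi\|_\infty\le B$. On the second, $\|\Psi\|_2^2=\sum_{s,t}\lambda_s^{xp}\lambda_t^{yp}X_{st}^2$. The exponents $xp$ and $yp$ are at least $1$ and add up to $q$. So this sum is at most $V$, by the weighted AM--GM inequality and the symmetry of $X$. This proves \eqref{eq:interp}.

Now expand $(M+\Delta)^q$. A word with $\nu\ge2$ factors $\Delta$ has trace
\[
\tr\prod_{i=1}^\nu M^{\alpha_{i-1}/2}XM^{\alpha_i/2},
\qquad\text{where }\alpha_i\ge1,\quad\sum_{i=1}^\nu\alpha_i=q,\quad\alpha_0=\alpha_\nu .
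\]
The numbers $p_i=2q/(\alpha_{i-1}+\alpha_i)$ are at least $2$, and $\sum_i1/p_i=1$. By H\"older's inequality and \eqref{eq:interp}, the trace is at most $B^{\nu-2}V$. There are at most $2^q$ words.
\end{proof}

\section{Lower Bounds using Moment Matrices}

Fix a deterministic algorithm. In this section $\E$ and $\Pr$ refer to the answers $Y_1,\dots,Y_m$ under the null distribution. A subscript $s$ marks the objects attached to the $s$th query, which are determined by $Y_1,\dots,Y_{s-1}$.

\subsection{The stopped likelihood ratio}

Choose a budget $I\in[2,n]$ and thresholds $\omega_0,\dots,\omega_K\in[1,\infty]$. We define functions $F_s$ and $R_s$ on $\on^n$, starting from $F_0=1$ and $R_0=0$. Call $\sigma$ \emph{active} at step $s$ if it was active at all earlier steps and
\begin{enumerate}
\item[(A1)] $R_{s-1}(\sigma)+\rho_s(\sigma)\le I$;
\item[(A2)] $F_{s-1}(\sigma)\le e^I$;
\item[(A3)] $\av{F_{s-1}}\le2$;
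\item[(A4)] $\gamma_d(F_{s-1})\le\omega_d$ for all $d\le K$.
\end{enumerate}
Let $\mathbf 1_s$ be the indicator of the active set, and put
\[
f_s=F_{s-1}\mathbf 1_s,\qquad F_s=F_{s-1}+f_s\,g_{s,Y_s},\qquad R_s=R_{s-1}+\rho_s\mathbf 1_s .
\]
For each $\sigma$, the sequence $F_s(\sigma)$ is a nonnegative martingale. One step multiplies it by at most $1+B$, and a failure of (A3) or (A4) freezes the whole function. Hence we always have
\begin{equation}\label{eq:always}
R_s\le I,\qquad F_s\lesssim e^I,\qquad \av{F_s}\lesssim1,\qquad\gamma_d(F_s)\lesssim\omega_d\quad(d\le K).
\end{equation}
The hypercontractive inequality \cite[Ch.~9]{OD} gives $\av{|z|^{2I}}^{1/I}\le(2I-1)^d\|z\|_2^2$ when $\deg z\le d$. By H\"older's inequality,
$\av{F_sz^2}\le\av{F_s}^{1-1/I}(\max F_s)^{1/I}\av{|z|^{2I}}^{1/I}$. So for every fixed $d$,
\begin{equation}\label{eq:crude}
\gamma_d(F_s)\lesssim I^d .
\end{equation}
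Since $0\le f_s\le F_{s-1}$, these bounds also hold for $f_s$. Define
\[
\cI=\sum_{s=1}^m\E\av{F_{s-1}\rho_s},\qquad
\pi=\Pr\big[\gamma_d(F_m)>\omega_d\text{ for some }d\le K\big].
\]

\begin{lem}\label{lem:tv}
$\TV\lesssim (1+\cI)/I+(mI^r/n^r)^{1/2}+\pi$.
\end{lem}
\begin{proof}
Martingale increments are orthogonal. So Lemma~\ref{lem:P}, \eqref{eq:bessel} and \eqref{eq:crude} give
\begin{equation}\label{eq:mass}
\E(\av{F_m}-1)^2=\sum_s\E\sum_yp_{s,y}\av{f_sg_{s,y}}^2
\lesssim\sum_s\sum_\ell n^{-\ell}\,\E\|f_s^{\le\ell}\|_2^2\lesssim mI^r/n^r .
\end{equation}
Consider the law of $(\sigma,Y_1,\dots,Y_m)$ in which $\sigma$ is uniform and the answers are null and independent of $\sigma$. The planted law has density $\prod_s(1+g_{s,Y_s}(\sigma))$ with respect to it. Let $\widetilde{\Pr}$ be the law with density $F_m(\sigma)$. The two densities agree whenever $\sigma$ is active at all steps. Under $\widetilde{\Pr}$ the answers have density $\av{F_m}$. Therefore
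\[
\TV\le\widetilde{\Pr}[\sigma\text{ becomes inactive}]+\E|\av{F_m}-1| .
\]
We consider the four ways in which $\sigma$ can become inactive. Since $\widetilde\E\sum_s\rho_s(\sigma)=\cI$, condition (A1) fails with probability at most $\cI/I$.

If (A2) fails, then $\log F_m(\sigma)>I$. The inequality $(1+g)\log(1+g)\le g+g^2$ gives
\[
\widetilde\E\log F_m(\sigma)=\sum_s\E\Big\langle f_s\sum_yp_{s,y}(1+g_{s,y})\log(1+g_{s,y})\Big\rangle\lesssim\cI .
\]
The negative part of $\log F_m(\sigma)$ has mean at most $1$ under $\widetilde{\Pr}$, because $-x\log x\le1$. By Markov's inequality, (A2) fails with probability $O((1+\cI)/I)$.

If (A3) or (A4) fails, then $F_m$ violates the same condition. As $\av{F_m}\lesssim1$, this has probability $O(\E|\av{F_m}-1|+\pi)$ under $\widetilde{\Pr}$. Now apply \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Take all thresholds infinite, so that $\pi=0$. By \eqref{eq:rate1} with $b=0$ and by \eqref{eq:crude}, $\cI\lesssim mLn^{-r}I^k\le cI^k$. Lemma~\ref{lem:tv} gives $\TV\lesssim1/I+cI^{k}+(cI^r)^{1/2}$. Choose a large constant $I$ and then a small constant $c$.
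\end{proof}

\subsection{A discounted potential}

We next give conditions under which the thresholds are unlikely to be crossed. Put
\[ \kappa_{\ell,j}=m\min(L,n^j)/n^\ell=u_jn^{r-\ell}. \]

\begin{lem}\label{lem:potential}
Fix $\delta\in(0,1)$ and $K$. There is $c>0$ such that the following holds with $\tau=c\log n$. Suppose that finite numbers $\omega_0,\dots,\omega_{K+k}\ge n^\delta$ and integers $b(0),\dots,b(K)\in[1,r+1]$ satisfy:
\begin{enumerate}
\item[(B1)] $I\omega_{d-b(d)}\le n^{-\delta}\omega_d$ whenever $b(d)\le d\le K$;
\item[(B2)] $\kappa_{\ell,j}\,\omega_{d+\ell-2j}\le\tau\omega_d$ for all $\ell$, all $d\le K$, and all $j\le d$ with $j<b(d)$;
\item[(B3)] $\omega_d\ge n^\delta I^d$ for $K<d\le K+k$.
\end{enumerate}
Then $\pi=O(1/n)$.
\end{lem}
\begin{proof}
Let $q=\lceil(K+k+2)/\delta\rceil$, so that $n^{d-\delta q}\le n^{-2}$ for $d\le K+k$. Define
\[
H_s=(2-R_s/I)F_s,\qquad Z_d(s)=\frac{\|M_d(H_s)\|_q}{\omega_d},\qquad\Phi_s=\sum_{d\le K}Z_d(s)^q .
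\]
Since $F_s\le H_s\le2F_s$, we have $\pi\le\E\Phi_m$. Initially $\Phi_0\lesssim n^{-2}$. By \eqref{eq:crude} and (B3), we always have $Z_d(s)^q\lesssim n^{-2}$ for $K<d\le K+k$.

Fix a step $s$ and a degree $d\le K$, write $b=b(d)$, and condition on $Y_1,\dots,Y_{s-1}$. This determines the function $w=2-R_s/I$, which takes values in $[1,2]$. Put
\[
M=M_d(wF_{s-1}),\qquad N=M_d(f_s\rho_s),\qquad\Delta_y=M_d(wf_sg_{s,y}).
\]
Then
\[ M_d(H_{s-1})=M+N/I,\qquad M_d(H_s)=M+\Delta_{Y_s}. \]
Here $M,N\succeq0$, $\sum_yp_{s,y}\Delta_y=0$ and $-BM\preceq\Delta_y\preceq BM$. By convexity, $\tr(M+N/I)^q\ge\tr M^q+\tr(M^{q-1}N)/I$. By Lemma~\ref{lem:taylor}, the expected increase of $\|M_d(H)\|_q^q$ in step $s$ is therefore at most
\begin{equation}\label{eq:drift}
C\tr\Big(M^{q-2}\sum_yp_{s,y}\Delta_y^2\Big)-\frac1I\tr(M^{q-1}N).
\end{equation}

Identify a polynomial $z$ of degree at most $d$ with its vector of coefficients. Then $\Delta_yz=(wf_szg_{s,y})^{\le d}$. Likewise $U_{d'}z=(wf_sz)^{\le d'}$, where $U_{d'}=\av{wf_s\,v_{d'}v_d^{\mathsf T}}$. Lemma~\ref{lem:qv} for the function $wf_s$, together with \eqref{eq:always}, now says that
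\begin{equation}\label{eq:qv}
\sum_yp_{s,y}\Delta_y^2\preceq\frac Cm\sum_{\ell,j}\kappa_{\ell,j}\,U_{d+\ell-2j}^{\mathsf T}U_{d+\ell-2j}+C\omega_{d-b}N .
\end{equation}
The sum is over the pairs in (B2), and the last term is absent if $d<b$.

Take a term of the sum and let $d'=d+\ell-2j$. We can write $U_{d'}=X_{d'}X_d^{\mathsf T}$, where the matrix $X_i$ has a column $(2^{-n}w(\sigma)f_s(\sigma))^{1/2}v_i(\sigma)$ for each $\sigma$. Then $X_iX_i^{\mathsf T}=M_i(wf_s)\preceq M_i(H_{s-1})$. H\"older's inequality gives
\[
\|U_{d'}\|_q^2\le\|X_{d'}\|_{2q}^2\|X_d\|_{2q}^2\le\|M_{d'}(H_{s-1})\|_q\,\|M_d(H_{s-1})\|_q ,
\]
and also $\tr(M^{q-2}U_{d'}^{\mathsf T}U_{d'})\le\|M\|_q^{q-2}\|U_{d'}\|_q^2$. Using (B2),
\[
\kappa_{\ell,j}\tr(M^{q-2}U_{d'}^{\mathsf T}U_{d'})
\le\tau\omega_d^q\,Z_d(s-1)^{q-1}Z_{d'}(s-1)\lesssim\tau\omega_d^q(\Phi_{s-1}+n^{-2}).
\]

We combine the last term of \eqref{eq:qv} with the negative term of \eqref{eq:drift}. Write $\omega=\omega_{d-b}$. The function $C\omega x^{q-2}-x^{q-1}/I$ is negative for $x>C\omega I$, so it is at most $(C\omega I)^{q-1}/I$ for all $x\ge0$. Also $\tr N\lesssim n^d\av{f_s\rho_s}$. By (B1), and since $\omega I\ge1$,
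\[
\tr\big((C\omega M^{q-2}-M^{q-1}/I)N\big)\lesssim(\omega I)^{q}n^d\,\frac{\av{f_s\rho_s}}I
\le\omega_d^q\,n^{-2}\,\frac{\av{f_s\rho_s}}I .
\]

Dividing by $\omega_d^q$ and summing over $d$, we obtain
\[
\E\Phi_s+n^{-2}\le\Big(1+\frac{C\tau}m\Big)(\E\Phi_{s-1}+n^{-2})+Cn^{-2}\,\frac{\E\av{f_s\rho_s}}I ,
\]
where $C$ does not depend on $c$. By the martingale property, $\sum_s\E\av{f_s\rho_s}=\E\av{F_mR_m}\le I$. Thus $\E\Phi_m\lesssim e^{C\tau}n^{-2}$, and we take $c=1/C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Put
\[
\delta=\frac{\eps}{100k},\qquad I=\theta n^{4\delta},\qquad\Gamma=\theta n^{5\delta},\qquad D=3k,\qquad K=\lceil2D/\delta\rceil,
\]
and take $c$ from Lemma~\ref{lem:potential}. Note that $\Gamma\le n^{1-\eps/2}$ and that $\tau\ge1$ for large $n$. For a pair $(\ell,j)$ we write $e=\ell-2j$. Since $\kappa_{\ell,j}\theta^e=u_j\theta^{r-2j}(\theta/n)^{\ell-r}$ and $(\Gamma/\theta)^k=n^{\eps/20}$, hypotheses (H2) and (H3) imply
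\begin{align}
\kappa_{\ell,j}\Gamma^{e}&\le n^{-\eps/2}&&\text{if $j\le a$, and either $(\ell,j)\ne(r,a)$ or $r=3$};\label{eq:k1}\\
\kappa_{\ell,j}\Gamma^{e/2}&\le n^{-\eps/2}&&\text{if $j\le a$ and $e\ge1$}.\label{eq:k2}
\end{align}

\paragraph{The thresholds.} Define
\[
\omega_d=\begin{cases}
n^\delta&d\le a,\\
n^\delta\theta&d=a+1,\\
n^\delta\Gamma^{d/(a+1)}&a+2\le d\le D,\\
\Gamma^{1/2}\omega_{d-1}&D<d\le2D,\\
\Gamma\omega_{d-1}&d>2D,
\end{cases}
\qquad
b(d)=\begin{cases}
a+2&d\le a+1,\\
a+1&a+2\le d\le D+1,\\
2&d\ge D+2.
\end{cases}
\]
The sequence $\omega_d$ is nondecreasing, and
\begin{equation}\label{eq:omega}
\omega_{a+i}\le n^\delta\Gamma^i\qquad(i\ge0).
\end{equation}

Condition (B1) concerns only $d\ge a+2$. For these $d$ the definition, with $a+1\ge2$, gives $\omega_d/\omega_{d-b(d)}\ge\Gamma=n^\delta I$. Condition (B3) holds because $\omega_d\ge n^\delta\Gamma^{d-2D}\ge n^\delta I^dn^{\delta d-2D}$ for $d>K$.

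We check (B2). If $j=a+1$, then $d=a+1$ and $d+e\le a+\ell-r$. By (H1) and \eqref{eq:omega},
\[ \kappa_{\ell,j}\omega_{d+e}\le\tau\theta n^\delta(\Gamma/n)^{\ell-r}\le\tau\omega_{a+1}. \]
In all other cases $j\le a$, so $e\ge0$. If $e=0$, then $r$ is even, $(\ell,j)=(r,a)$, and (B2) reads $u_a\le\tau$, which is part of (H2). For $e\ge1$ there are three ranges of $d$.
\begin{itemize}
\item $d\le a$. If $(\ell,j)=(r,a)$, then $r$ is odd, $d=a$, and (B2) reads $u_a\theta\le\tau$, which is part of (H2). Otherwise use \eqref{eq:omega} and \eqref{eq:k1}.
\item $a+1\le d\le D+1$. Here $d+e\le2D$, so $\omega_{d+e}/\omega_d\le n^{5\delta}\Gamma^{e/2}$. Use \eqref{eq:k2}.
\item $d\ge D+2$. Here $\omega_{d+e}/\omega_d\le\Gamma^e$ and $j\le1$. Since $e\ge1$, the pair $(r,a)$ can occur only if $r=3$. Use \eqref{eq:k1}.
\end{itemize}
By Lemma~\ref{lem:potential}, $\pi=o(1)$. Also $mI^r/n^r\le\kappa_{r,0}\Gamma^r=o(1)$ by \eqref{eq:k1}. In view of Lemma~\ref{lem:tv}, it remains to show that $\cI=o(I)$.

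\paragraph{The information revealed.} Let $W_d=\max_s\E\|F_s^{\le d}\|_2^2$. Since $L\ge n^{a'}$, we have $mn^{-a-1}=u_{a'}$. Summing \eqref{eq:rate2} over the steps, and using (H1), \eqref{eq:always} and Jensen's inequality, we get
\begin{equation}\label{eq:info}
\cI\lesssim\tau\theta n^\delta+\sum_{d=a+1}^k\big(\tau\theta u_{a'}\,n^{a+1-d}\,W_{2d}\big)^{1/2}.
\end{equation}
By (H2), $\theta u_{a'}\le\tau$. By \eqref{eq:bessel} and \eqref{eq:always},
\[ W_{2d}\lesssim\omega_{2d}\le n^\delta\Gamma^2\,\Gamma^{d-a-1}\qquad(a+1\le d\le k). \]
So each term of \eqref{eq:info} with $d\ge a+2$ is $O(\tau n^{\delta}\Gamma(\Gamma/n)^{1/2})=O(\theta)$. If $r$ is even, then (H2) gives $u_{a'}\theta^2\le n^{-\eps}$, and the term $d=a+1$ is $O(\theta)$ as well.

If $r$ is odd, that term needs a sharper bound on $W_{2a+2}$. The increments of $F_s^{\le2a+2}$ are orthogonal, and we bound them by Lemma~\ref{lem:qv} with $z=1$ and $b=a+1$. By \eqref{eq:rate1} and \eqref{eq:omega}, $\av{f_s\rho_s^{\ge a+1}}\lesssim Ln^{-r}n^\delta$. With \eqref{eq:bessel} and (H1) this gives
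\[
W_{2a+2}\lesssim1+\sum_\ell\sum_{j\le a}\kappa_{\ell,j}\,\omega_{2a+2+e}+\omega_{a+1}\tau\theta n^\delta .
\]
In the sum, $e\ge1$ and $2a+2+e\le D$, so $\omega_{2a+2+e}\le n^\delta\Gamma^2\Gamma^{e/2}$. By \eqref{eq:k2} the sum is $O(\theta^2)$. Hence $W_{2a+2}\lesssim\tau\theta^2n^{2\delta}$, and the term $d=a+1$ of \eqref{eq:info} is $O(\tau^{3/2}\theta n^\delta)$.

In both cases $\cI\lesssim\tau^{3/2}\theta n^\delta=o(I)$. \qed

\section{Algorithmic Bounds}

We now prove Theorem~\ref{thm:alg}.

\subsection{Set-up}

Fix a set $T_0$ of $r$ positions with $\eta=c_{T_0}\ne0$. From a sample $x$ we keep only the tuple $t$ of variables in these positions and the sign $\beta=\beta_{T_0}(x)$. In both the null and the planted case, every tuple has the same probability $p=\Theta(n^{-r})$. Given $t$, the mean of $\beta$ is $0$ in the null case and $\eta\,\sigma_{t_1}\cdots\sigma_{t_r}$ in the planted case.

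Take disjoint sets of variables $V_1,\dots,V_r$, each of size $n_0=\lfloor n/r\rfloor$. For $T\subseteq[r]$ let $V_T=\prod_{i\in T}V_i$, and let $\sigma^T\in\on^{V_T}$ list the products of the values in each tuple. A \emph{hint} on $T$ is a vector $z\in\{0,\pm1\}^{V_T}$. Its \emph{strength} is $(z\cdot\sigma^T)^2/|z|$, where $|z|$ is the size of its support; the zero vector has strength $0$. A standard basis vector has strength $1$, and we call it a \emph{trivial} hint. Strengths multiply under tensor products of hints on disjoint sets.

Each step below makes a Poisson number of calls, so that the counts of different answers are independent. At the end we cut the algorithm off at $100$ times its expected number of calls, which adds at most $1/100$ to the error.

\begin{lem}\label{lem:step}
There are constants $c_0,C>0$ with the following property. Let $N\le\min\{|V_T|,(L-1)/2\}$ be an integer and let $1\le w'\le c_0N$. In the planted case, a hint $z$ on $[r]\setminus T$ of strength at least $w$ can be turned into a hint on $T$ of strength at least $w'$. This takes $Cn^rw'/(Nw)$ calls in expectation and fails with probability at most $1/w'$.
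\end{lem}
\begin{proof}
Fix $X\subseteq V_T$ of size $N$. If $t=(t',t'')$ with $t'\in X$ and $t''$ in the support of $z$, the query returns $(t',\beta z_{t''})$. Otherwise it returns a blank. Make a Poisson number of calls with mean $m_0=Cn^rw'/(Nw)$. Let $z'_{t'}$ be the majority of the signs received with $t'$, and let it be $0$ if there is a tie or no sign.

The number of signs received with each $t'\in X$ is Poisson with mean $\mu=m_0p|z|$. Each sign has mean $\alpha\sigma^T_{t'}$, where $\alpha=\eta\,(z\cdot\sigma^{[r]\setminus T})/|z|$. Note that $\mu\alpha^2\ge m_0p\eta^2w$. The variables $z'_{t'}\sigma^T_{t'}$, for $t'\in X$, are independent and identically distributed. Let $\xi$ be the absolute value of their mean, and let $\nu\le\min(1,\mu)$ be their second moment.

The majority of $i\ge1$ independent signs of mean $\alpha$ has a mean with the sign of $\alpha$ and with size $\Omega(\min(1,|\alpha|\sqrt i))$. For $\mu\le1$, the event $i=1$ gives $\xi=\Omega(\mu|\alpha|)$. For $\mu>1$, the event $i\ge\mu/2$ has probability $\Omega(1)$ and gives $\xi=\Omega(\min(1,|\alpha|\sqrt\mu))$. In both cases
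\[
W:=N\xi^2/\nu=\Omega\big(\min(N,N\mu\alpha^2)\big),
\]
so $W\ge8w'$ for suitable $c_0$ and $C$. Also $W\le N\nu$, because $\xi\le\nu$. By Chebyshev's inequality, with probability at least $1-5/W$ we have both $|z'\cdot\sigma^T|\ge N\xi/2$ and $|z'|\le2N\nu$. The strength of $z'$ is then at least $W/8$.
\end{proof}

\begin{lem}\label{lem:test}
Given a hint $z$ on $[r]$ and a number $w\ge1$, there is a test that makes $O(n^r/w)$ Boolean queries in expectation. It errs with probability at most $1/100$ in the null case, and also in the planted case if $z$ has strength at least $w$.
\end{lem}
\begin{proof}
Make a Poisson number of calls with mean $m_0=Cn^r/w$, and count the samples with $t\in V_{[r]}$ and $\beta z_t=1$. Put $\mu=m_0p|z|$ and $\alpha=\eta\,(z\cdot\sigma^{[r]})/|z|$. The count is Poisson, with mean $\mu/2$ in the null case and $\mu(1+\alpha)/2$ in the planted case. Answer ``planted'' if it differs from $\mu/2$ by more than $10\sqrt\mu$. If $z$ has strength at least $w$ and $C$ is large, then $\mu|\alpha|/2\ge20\sqrt\mu$. Chebyshev's inequality bounds both errors.
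\end{proof}

With a trivial hint, Lemma~\ref{lem:test} uses $O(n^r)$ calls. This proves Theorem~\ref{thm:alg} for bounded $L$. From now on we assume that $L$ is larger than a suitable constant.

\subsection{Matrix power iteration}

Split $[r]$ into sets $T_1$ and $T_2$ of sizes $a$ and $r-a$. Let $N_i=\min\{|V_{T_i}|,\lfloor(L-1)/2\rfloor\}$ and $\zeta=\sqrt{N_2/N_1}\ge1$. Then $\sqrt{N_1N_2}=\Theta(G)$. Start with a trivial hint on $T_1$. For $w=100,200,400,\dots$, as long as $w\le c_0N_1$, apply Lemma~\ref{lem:step} twice:
\begin{enumerate}
\item From the hint on $T_1$, which has strength at least $w/100$, obtain a hint on $T_2$ of strength at least $\zeta w$. This is allowed since $\zeta w\le c_0N_2$.
\item From this hint on $T_2$, obtain a hint on $T_1$ of strength at least $w$.
\end{enumerate}
The two steps cost $O(n^r\zeta/N_2)$ and $O(n^r/(\zeta N_1))$ calls, and both quantities are $O(n^r/G)$. There are $O(\log L)$ rounds, and the failure probabilities add up to at most $4/100$. The last hint on $T_2$ has strength $\Omega(\zeta N_1)=\Omega(G)$. Tensor it with a trivial hint and apply Lemma~\ref{lem:test}. This proves part 1.

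\subsection{Tensor power iteration}

Let $L\le n^{\lfloor r/3\rfloor}$. Take three disjoint subsets of $[r]$ of size $\lfloor r/3\rfloor$, and keep a trivial hint on the remaining positions. Let $N=\min\{n_0^{\lfloor r/3\rfloor},\lfloor(L-1)/2\rfloor\}=\Theta(L)$. Start with trivial hints on the three sets. For $w=100,200,400,\dots$, as long as $w\le c_0N$, replace each of the three hints by one of strength at least $w$, using the tensor product of the other hints.

This product has strength at least $(w/100)^2$, so the round costs $O(n^r/(Nw))$ calls. The costs form a geometric series with sum $O(n^r/L)$, and the failure probabilities add up to at most $6/100$. The final hints have strength $\Omega(L)$, so Lemma~\ref{lem:test} completes the proof of part 2.

\subsection{Exhaustive search on a few variables}

Let $s=\min\{n_0,\lfloor((L-1)/2)^{1/r}\rfloor\}=\Theta(L^{1/r})$, and choose $s$ variables from each $V_i$. The query returns $(t,\beta)$ if $t$ is one of the $s^r$ tuples of $V_{[r]}$ formed from these variables, and a blank otherwise. For any constant $C$, we can collect $Cs$ nonblank answers with probability $99/100$ using $O(n^r/s^{r-1})$ calls.

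Answer ``planted'' if, for some assignment $\sigma'$ to the $rs$ chosen variables, the average of $\beta\sigma'_{t_1}\cdots\sigma'_{t_r}$ over these answers has absolute value at least $|\eta|/2$. Take $C$ large. By Hoeffding's inequality, the planted assignment passes with probability at least $99/100$. In the null case, a union bound shows that with the same probability none of the $2^{rs}$ assignments passes. This proves part 3, and completes the proofs of Theorems~\ref{thm:alg} and~\ref{thm:main}. \qed

\begin{rem}\label{rem:vstat}
The same search shows that the $\VS$ bound of \cite{FPV} has the right order. The oracle $\VS(v)$ estimates the probability $p'$ of an event to within $\max\{1/v,\sqrt{p'(1-p')/v}\}$. For each $\sigma'$, ask for the probability that $t$ is one of the $s^r$ tuples and $\beta=\sigma'_{t_1}\cdots\sigma'_{t_r}$. It equals $s^rp/2$ in the null case, and $(1+\eta)s^rp/2$ for the planted assignment. So for $1\le s\le n_0$, the problem is solved by $q=2^{rs}$ queries to $\VS(O(n^r/\log^rq))$.
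\end{rem}

\section{Discussion and open problems}\label{sec:open}

We have determined the exponent of $m^*(L)$ for $L\le n^{(r+1)/2}$, and its order of magnitude in the ranges of Theorem~\ref{thm:main}(a) and (b). A complete answer would give the order of magnitude for every $L$. Three gaps remain.
\begin{enumerate}
\item Between $L=n^{\lfloor r/3\rfloor}$ and $L=n^{\lfloor(r-1)/2\rfloor}$ our bounds differ by one logarithm. This interval is nontrivial for $r=5$ and $r\ge7$. We expect the factor $\log n$ to be necessary as soon as $L\ge n^{\lfloor r/3\rfloor+\eps}$.
\item For $r=3$ and $n<L\le n^2$, and for other $r$ near the endpoints of the range in (b), the bounds agree only up to a factor $n^{o(1)}$. Is $m^*(n^2)=\Theta(n^{3/2}\log n)$ when $r=3$?
\item What is the exponent of $m^*(L)$ for $r\ge3$ and $n^{(r+1)/2}<L<n^r$? In this range exhaustive search eventually overtakes power iteration, and we do not know that either bound in (d) is tight.
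\end{enumerate}

\end{document}
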